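\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\defn[1]{{\bf #1}}
\newcommand\calY{{\mathcal Y}}
\newcommand\FF{{\mathbb F}}
\newcommand\bm[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand\arxiv[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Gauss decomposition and a Bruhat atlas]
{Gauss decomposition and the\\ Bruhat atlas on $Fl(n)\times Mat_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson and Sam extended the Mehta--van der Kallen stratification of
  $T^*GL_n/B$ to $Fl(n)\times Mat_n$, indexed the strata by permutations in
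  $S_{2n}$, and constructed a Bruhat atlas. We give a simpler proof of their
  theorem. A single Gauss decomposition makes an open subset of $GL_{2n}$
  into a fiber bundle over $Fl(n)\times Mat_n$, in such a way that strata
  pull back to Bruhat double cosets. The geometry of the strata is then
  inherited directly from Schubert varieties, and the charts are the
  restrictions of the bundle map to Bruhat cells. We also write down the
  Frobenius splitting and make precise the sense in which it is unique.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Statement of results}\label{sec:intro}

Fix an algebraically closed field $\Bbbk$. Let $B,B^-\leq GL_n$ be the upper
and lower triangular subgroups and $N,N^-$ their unipotent radicals; a
subscript $2n$ indicates the corresponding subgroups of $GL_{2n}$.
Permutations are identified with their matrices, and $w_0\in S_n$ is the
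longest one. The \defn{Bruhat double cosets}
$G_w := B^-_{2n}wB_{2n}$, $w\in S_{2n}$, partition $GL_{2n}$.

Knutson and Sam \cite{KS} use them to stratify $M := Fl(n)\times Mat_n$, where
$Fl(n)=GL_n/B$. For $Z,X\in Mat_n$ and $a,d,g\in GL_n$, write
$$ [Z;a,d] := \bm{Z&a\\ w_0d&0}, \qquad m(g,X) := [X;g,g^{-1}]. $$
For $t\in B$ we have
\begin{equation}\label{eq:lift}
  m(gt,X) = \bm{1&0\\0&w_0t^{-1}w_0}\, m(g,X)\, \bm{1&0\\0&t},
\end{equation}
with outer factors in $B^-_{2n}$ and $B_{2n}$ respectively. So
$m^{-1}(G_w)$ descends to a subset $Y_w^\circ\subseteq M$, and the scheme
$m^{-1}(\overline{G_w})$ descends to a closed subscheme $Y_w\subseteq M$.

Our proof rests on a map in the direction opposite to $m$.

\begin{Proposition}\label{prop:bundle}
  The map
  \begin{align*}
    \mu\colon N^-\times B\times Mat_n\times GL_n\times Mat_n &\to GL_{2n}\\
    (b,c,Q,g,X) &\mapsto
    \bm{b&0\\0&1}\, m(g,X)\, \bm{c&0\\0&1}\bm{1&Q\\0&1}
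  \end{align*}
  is an open embedding. On its image $\Omega$, define $r\colon\Omega\to M$ by
  $\mu(b,c,Q,g,X)\mapsto (gB,X)$. Then $r$ is a Zariski-locally trivial
  bundle with smooth irreducible fiber, and
  $$ r^{-1}(Y_w^\circ)=\Omega\cap G_w, \qquad
     r^{-1}(Y_w)=\Omega\cap\overline{G_w}, $$
  the second being an equality of schemes.
\end{Proposition}

In particular $Y_w$ is reduced and is the closure of $Y_w^\circ$. The
nonempty $Y_w$ therefore form the poset $\calY$ of \defn{strata} studied in
\cite{KS}. It is shown there that $T^*GL_n/B$ is one of them, and inherits the
stratification of \cite{MvdK}; that is a separate result, which we neither use
nor reprove.

\subsection*{Example: $n=1$}
Here $M$ is a line with coordinate $x$, and the strata are the line and the
origin. The set $\Omega\subset GL_2$ is $\{A : A_{21}\neq 0\}$, and
$r(A)=-A_{11}/\det A$.

In odd characteristic $p$, the maps $\Tr(x^{p-1}\,\cdot\,)$ and
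$\Tr(x^{p-1}(1+x)\,\cdot\,)$ are distinct Frobenius splittings of this line
(see \S\ref{sec:background} for notation). By (F3) below, the origin is the
only point that either one compatibly splits. So the parenthetical ``unique''
in \cite[Theorem 1.2(4)]{KS} is false if read with no restriction on the
splitting. Part (4) below proves it under either of two natural
normalizations.

\medskip

For $\pi\in S_n$, let $v(\pi):=m(\pi,0)\in S_{2n}$ and
$M_\pi := \pi B^-B/B\times Mat_n$. The open sets $M_\pi$ cover $M$. In
$GL_{2n}/B_{2n}$ we have the \defn{Bruhat cells}
$X^v_\circ:=B_{2n}vB_{2n}/B_{2n}$ and the \defn{Schubert varieties}
$X_w:=\overline{G_w}/B_{2n}$.

\begin{Theorem}[{\cite[Theorem 1.2]{KS}}]\label{thm:main}\leavevmode
  \begin{enumerate}
  \item The strata are irreducible, and any scheme-theoretic intersection of
    strata is a reduced union of strata.
  \item The map $Y_w\mapsto w$ embeds $\calY^{op}$ in the Bruhat order on
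    $S_{2n}$, and $\codim Y_w=\ell(w)$. The image is the order ideal whose
    maximal elements are the $v(\pi)$, $\pi\in S_n$.
  \item For $w\in S_{2n}$, let $\Gamma$ consist of the maximal biGrassmannian
    elements below $w$ (these can be read off from Fulton's essential set
    \cite{Ko}). Then $Y_w=\bigcap_{\gamma\in\Gamma}Y_\gamma$ as schemes.
  \item The strata are defined over $\mathbb Z$. In each characteristic $p>0$,
    there is a Frobenius splitting of $M$, defined over $\FF_p$, whose
    compatibly split subvarieties are exactly the strata. Among splittings
    with this property, it is the only one invariant under the dilations
    $X\mapsto\lambda X$, and also the only one given by the $(p-1)$st power of
    an anticanonical section.
  \item The $M_\pi$ form a \defn{Bruhat atlas}: there are isomorphisms
    $X^{v(\pi)}_\circ\cong M_\pi$ that identify $X^{v(\pi)}_\circ\cap X_w$
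    with $M_\pi\cap Y_w$ for every $w$. Each stratum is normal and
    Cohen--Macaulay and has rational singularities.
  \end{enumerate}
\end{Theorem}

In \cite{KS} the charts come first. They are built from a lemma of Knutson,
Woo and Yong, proved by induction in \cite[\S2]{KWY}, which combines two opposite
factorizations in a unipotent group into one isomorphism. Parts (1)--(4) are
then stated as consequences. To fill in that route one must show that the
pieces of a stratum in different charts form a single irreducible variety,
glue the splittings of the charts, and know the compatibly split subvarieties
of a Bruhat cell. Proposition \ref{prop:bundle} is global, so it requires none
of these steps, and it gives all $n!$ charts by one formula. Beyond Gaussian
elimination, we assume only the standard facts listed in \S\ref{sec:background}.

We record where the ingredients come from. The matrix $m$ is that of
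\cite{KS}, and our charts turn out to be the same maps as theirs. The passage
between two cross-sections in \S\ref{sec:atlas} amounts to a direct proof of
the lemma of \cite{KWY}, and we claim no novelty for that step by itself;
compare the Kac--Moody constructions of Bao and He \cite{BH}. Proposition
\ref{prop:bundle} adapts the familiar use of the open set $N^-B$ to show that
Richardson varieties are irreducible (cf.\ \cite{Ri}). Identifying rank loci
with open subsets of Schubert varieties up to a smooth factor is a theme of
\cite{KR}. In part (4), the leading-term test is Knutson's \cite{Kn}, and the
induction along Bruhat covers is that of \cite[Theorem 2.3.1]{BK}. Peng and Yu
\cite[Theorem D]{PY} proved, in a Poisson setting, that compatibly split
subvarieties are preserved by suitable vector fields; we deduce the statement
of this kind that we need from Fedder's lemma.

\section{Schubert varieties and Frobenius splittings}\label{sec:background}

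We use the following facts about $GL_{2n}$.

\begin{enumerate}
\item[(S1)] The variety $\overline{G_w}=\coprod_{w'\geq w}G_{w'}$ has
  codimension $\ell(w)$. It is normal and Cohen--Macaulay with rational
  singularities, and scheme-theoretic intersections of such varieties are
  reduced \cite[Chapters 2 and 3]{BK}. Over any field, its ideal is generated
  by the minors expressing that each Northwest submatrix has rank at most that
  of the same submatrix of $w$ \cite[\S3]{Fu}.
\item[(S2)] The set $N_{2n}v\cap vN^-_{2n}$ maps isomorphically onto
  $X^v_\circ$. This cell has dimension $\ell(v)$, and it meets $X_w$ if and
  only if $w\leq v$.
\item[(S3)] Every permutation is the least upper bound in Bruhat order of the
  biGrassmannian permutations below it \cite{LS}.
\end{enumerate}
The minors in (S1), evaluated on $m(g,X)$, are equations for $Y_w$ that do not
depend on $\Bbbk$. They give the $\mathbb Z$-structure in Theorem
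\ref{thm:main}(4).

Now let $\Bbbk$ have characteristic $p>0$. A \defn{near-splitting} of a variety
is an additive endomorphism $\phi$ of its structure sheaf with
$\phi(x^py)=x\phi(y)$. It is a \defn{Frobenius splitting} if $\phi(1)=1$, and it
then \defn{compatibly splits} the closed subschemes whose ideals it preserves.
The ring $R=\Bbbk[z_1,\dots,z_k]$ is free over $R^p$ on the monomials $z^e$ with
$0\leq e_i<p$. Let $\Tr$ be the near-splitting that sends $\prod_i z_i^{p-1}$
to $1$ and the other basis monomials to $0$. For an ideal $I$, let $I^{[p]}$ be
the ideal generated by the $p$th powers of its elements.

\begin{enumerate}
\item[(F1)] Compatibly split subschemes are reduced, and their components,
  unions and intersections are compatibly split \cite[\S1.2]{BK}.
\item[(F2)] Near-splittings of a smooth variety correspond naturally to
  sections of $\omega^{1-p}$. On affine space,
  $s\,(dz_1\wedge\dots\wedge dz_k)^{1-p}$ corresponds to $\Tr(s\,\cdot\,)$
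  \cite[\S1.3]{BK}.
\item[(F3)] (Fedder \cite{Fe}.) For $s\in R$ and an ideal $I\subseteq R$, we
  have $\Tr(sR)\subseteq I$ if and only if $s\in I^{[p]}$.
\end{enumerate}
The last is immediate: if $s=\sum_e s_e^pz^e$ in the above basis, then
$s_e=\Tr\big(s\prod_i z_i^{p-1-e_i}\big)$.

\section{The bundle and the Bruhat atlas}\label{sec:atlas}

Both proofs in this section come from the identity
\begin{equation}\label{eq:action}
  \bm{b&0\\0&1}\,[Z;a,d]\,\bm{c&0\\0&1} = [bZc;\ ba,\ dc]. \tag{$\ast$}
\end{equation}
This operation replaces the product $ad$ by $b(ad)c$, and the image of $m$ is
defined by $ad=1$.

\begin{proof}[Proof of Proposition \ref{prop:bundle}]
  If the Southwest $n\times n$ block of $A\in GL_{2n}$ is invertible, we can
  use it to clear the Southeast block. This writes $A$ uniquely as
  $$ A=[Z;a,d]\bm{1&Q\\0&1}, $$
  with $Z,a,d,Q$ regular functions of $A$. By \eqref{eq:action}, every value
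  of $\mu$ is of this form, and $A=\mu(b,c,Q,g,X)$ exactly when
  $$ ad=bc,\qquad g=b^{-1}a,\qquad X=b^{-1}Zc^{-1}. $$
  Multiplication $N^-\times B\to GL_n$ is an open embedding (Gauss
  decomposition). Hence the image of $\mu$ is the open set where
  $ad\in N^-B$, and on it these equations define a regular inverse to $\mu$.

  The map $r$ is thus a projection followed by the locally trivial $B$-bundle
  $GL_n\times Mat_n\to M$, and its fiber is $N^-\times B\times Mat_n\times B$.
  The formulas for preimages hold because $\mu$ differs from $m$ only by a left
  factor in $B^-_{2n}$ and a right factor in $B_{2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
  Let $U:=\pi N^-\pi^{-1}$, $U^-:=U\cap N^-$ and $U^+:=U\cap N$. The group $U$
  consists of the matrices with $1$s on the diagonal and $0$s in certain
  prescribed positions. When we row-reduce an element of $U$, each elementary
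  matrix used lies in $U^-$, so we stay in $U$ and every pivot is $1$.
  Gauss decomposition therefore restricts to an isomorphism
  $U^-\times U^+\to U$.

  Consider the matrices $[Z;a\pi,\pi^{-1}d]$ with $Z\in Mat_n$ and $a,d\in U$.
  They lie in $\Omega$, as $ad\in U^-U^+$. By \eqref{eq:action}, the pairs
  $(b,c)\in U^-\times U^+$ act on them by $(Z,a,d)\mapsto(bZc,ba,dc)$, and $r$
  is constant on orbits. Among these matrices are
  \begin{align*}
    D &:= \{ad=1\} = m(\pi N^-\times Mat_n),\\
    C &:= \{a\in U^+,\ d\in U^-\} = N_{2n}v(\pi)\cap v(\pi)N^-_{2n}.
  \end{align*}
  For the last equality, block multiplication shows that $N_{2n}v(\pi)$ and
  $v(\pi)N^-_{2n}$ consist of the matrices $[Z;a\pi,\pi^{-1}d]$ with $(a,d)$ in
  $N\times U$ and in $U\times N^-$ respectively. The map $r$ identifies $D$
  with $M_\pi$, and (S2) identifies $C$ with $X^{v(\pi)}_\circ$.

  A pair $(b,c)$ moves $(Z,a,d)$
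  $$ \text{into $D$} \iff ad=b^{-1}c^{-1},\qquad\quad
     \text{into $C$} \iff a\in b^{-1}U^+ \text{ and } d\in U^-c^{-1}. $$
  In each case Gauss decomposition in $U$ gives exactly one solution $(b,c)$,
  and it is regular in $(a,d)$. So $C$ and $D$ are both cross-sections to the
  action, and moving along orbits is an isomorphism $C\to D$. Hence
  $r\colon C\to M_\pi$ is an isomorphism. By Proposition \ref{prop:bundle} it
  pulls $Y_w$ back to $C\cap\overline{G_w}\cong X^{v(\pi)}_\circ\cap X_w$.

  Finally, the open subset $r^{-1}(Y_w)$ of $\overline{G_w}$ is locally the
  product of $Y_w$ with a smooth variety. So $Y_w$ is normal and
  Cohen--Macaulay with rational singularities, by (S1).\footnote{In
    characteristic $p$ this means having a rational resolution
    \cite[\S3.4]{BK}. The Bott--Samelson resolution of $\overline{G_w}$ is
    rational and $B^-_{2n}\times B_{2n}$-equivariant. By equivariance and
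    \eqref{eq:lift}, its pullback along $m$ descends to a map
    $\widetilde Y\to Y_w$, whose pullback along $r$ is the original resolution
    over $\Omega$. So $\widetilde Y\to Y_w$ is a rational resolution, by
    faithfully flat base change.}
\end{proof}

\section{The remaining proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
  Pullback along $r$ respects intersections and codimension, and detects
  irreducibility, reducedness and containment. So (1), and the equality
  $\codim Y_w=\ell(w)$, follow from (S1) by restriction to $\Omega$. By (S1) and
  (S3) we have $\overline{G_w}=\bigcap_{\gamma\in\Gamma}\overline{G_\gamma}$ as
  schemes, which gives (3).

  Since $Y_w=\coprod_{w'\geq w}Y^\circ_{w'}$, and each stratum $Y_{w'}$ is the
  closure of $Y^\circ_{w'}$, the poset $\calY^{op}$ embeds in Bruhat order. By
  (5) and (S2), $Y_w$ meets $M_\pi$ exactly when $w\leq v(\pi)$, so the image
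  is the order ideal generated by the $v(\pi)$. These all have length
  $\dim M_\pi=\dim M$, so each is maximal in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
  Let $\Delta_k$ be the Northwest $k\times k$ minor on $GL_{2n}$, and put
  $\Delta:=\Delta_1\cdots\Delta_{2n-1}$ and $f:=\Delta\circ m$. The function
  $\Delta$ is a semi-invariant of $B^-_{2n}\times B_{2n}$, and its nonvanishing
  locus is the open double coset. By \eqref{eq:lift},
  $$ f(gt,X)=f(g,X)\prod_{l=1}^{n-1}
     \frac{t_{11}\cdots t_{ll}}{t_{nn}\cdots t_{n+1-l,\,n+1-l}}
     =f(g,X)\prod_{i<j}\frac{t_{ii}}{t_{jj}} \qquad (t\in B), $$
  so $f$ is an anticanonical section $\sigma$ of $M$. Let $\phi$ be the
  near-splitting given by $\sigma^{p-1}$. On the affine space
  $M_\pi\cong\pi N^-\times Mat_n$, in any coordinates $z_i$ defined over
  $\FF_p$, the section $\sigma$ is an $\FF_p^\times$-multiple of
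  $f\,(\bigwedge_i dz_i)^{-1}$. So there $\phi=\Tr(f^{p-1}\,\cdot\,)$.

  \smallskip
  {\em The map $\phi$ is a splitting.} It suffices to check $\phi(1)=1$ on
  $M_{w_0}$, where $g=uw_0$ with $u\in N$. Multiplying $m(g,X)$ on the right
  by an element of $N_{2n}$ changes no $\Delta_k$, and
  $$ m(g,X)\bm{u&0\\0&1}=\bm{Xu&g\\1&0}. $$
  Let $H:=\bm{Xu&g}$, an $n\times 2n$ matrix. Its entries $H_{ij}$ with
  $i+j\leq 2n$ are coordinates on $M_{w_0}$, and the others are constant. Up to
  sign, $\Delta_k\circ m$ is the Northwest $k\times k$ minor of $H$ if
  $k\leq n$, and the minor on columns $k-n+1,\dots,k$ if $k>n$. Either way its
  antidiagonal consists of all the $H_{ij}$ with $i+j=k+1$.

  Use the lexicographic order in which the variables decrease as we read the
  rows of $H$ from top to bottom, each from right to left. Expanding along the
  top row shows inductively that each of these minors has its antidiagonal as
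  leading term. Hence $f^{p-1}$ has leading term $\prod_i z_i^{p-1}$, the
  product being over all the coordinates. No other term of $f^{p-1}$ is
  divisible by this one, so $\Tr(f^{p-1})=1$.

  \smallskip
  {\em The strata are compatibly split.} Since $\phi(fy)=f\Tr(y)$, the divisor
  $\{\sigma=0\}$ is compatibly split. Its components are the strata $Y_w$ with
  $\ell(w)=1$. If $\ell(w)\geq2$, deleting the first or the last letter of a
  reduced word for $w$ gives two distinct elements $w',w''$ covered by $w$. By
  (1) and (2), the stratum $Y_w$ is a component of $Y_{w'}\cap Y_{w''}$. Now
  use (F1) and induction on length.

  \smallskip
  {\em No other subvariety is.} Let $V\subseteq M$ be irreducible and
  compatibly split, with generic point in $Y_w^\circ$. Let $I\subseteq R$ be its
  ideal in a chart. For $y\in R$,
  $$ y\in I \iff \phi(yR)\subseteq I \iff f^{p-1}y\in I^{[p]}, $$
  by $y=\phi(y^p)$ and (F3). That is, $I=(I^{[p]}:f^{p-1})$. This equation is
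  preserved by the flat map $r$, and $f$ pulls back to $\Delta$ up to a unit.
  So the ideal sheaf $J$ of $r^{-1}(V)$ satisfies $J=(J^{[p]}:\Delta^{p-1})$.

  Let $\xi$ be a vector field on $\Omega$ coming from the Lie algebra
  $\mathfrak b^-\times\mathfrak b$ of $B^-_{2n}\times B_{2n}$. Then
  $\xi\Delta=\kappa\Delta$ for a scalar $\kappa$, and $\xi$ preserves
  $J^{[p]}$, as any derivation does. For $y\in J$ we get
  $$ \Delta^{p-1}(\xi y-\kappa y)=\xi(\Delta^{p-1}y)\in J^{[p]}, $$
  so $\xi y\in J$. Thus all these vector fields are tangent to $r^{-1}(V)$.
  At any point of $G_w$ they span a translate of
  $\mathfrak b^-w+w\mathfrak b$. This is the space of matrices vanishing on the
  diagram of $w$, so it has codimension $\ell(w)$. Taking a smooth point of
  $r^{-1}(V)$ in $G_w$, we find $\codim V\leq\ell(w)$. Since $V\subseteq Y_w$,
  it follows that $V=Y_w$.

  \smallskip
  {\em Uniqueness.} Let $\psi$ be a splitting with the same compatibly split
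  subvarieties, given on a chart by $\Tr(s\,\cdot\,)$. It compatibly splits
  $\{\sigma=0\}$, a reduced union of strata, so $sf\in(f^p)$ by (F3). Therefore
  $\psi$ corresponds to $h\sigma^{p-1}$ for a regular function $h$ on $M$, that
  is, a polynomial in $X$. If $h$ is constant, then $\psi(1)=1$ forces $h=1$.

  Now $f$ is homogeneous in $X$ of degree $\sum_k\min(k,2n-k)=n^2$, so $\sigma$
  and $\phi$ are invariant under dilations. If $\psi$ is too, then so is $h$,
  and $h$ is constant. Suppose instead that $h\sigma^{p-1}=\tau^{p-1}$ for an
  anticanonical section $\tau$. Then $\psi$ compatibly splits the divisor of
  $\tau$, which is consequently a reduced union of strata and so is contained
  in the divisor of $\sigma$. Hence $h$ has no zeros, and again it is constant.
\end{proof}

\end{document}
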